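# Common roots and factors of Touchard polynomials: Wilf's conjecture at every point but one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_n(x)=\sum_k S(n,k)x^k$. Wilf's conjecture says that the sequence $T_n(-1)$ vanishes only once. We prove that $T_n(a)$ vanishes at most once for every complex number $a\neq0,-1$. Hence the polynomials $T_n(x)/x$ are pairwise coprime, with at most one exceptional pair. We also prove that at most $(3d+1)2^d$ of these polynomials have a factor of degree $d$ over $\mathbb Q$. In particular, the least degree of a nonzero root of $T_n$ tends to infinity. The one possible counterexample to Wilf's conjecture at $a=-1$ is not excluded.

## 1. Introduction

Let $S(n,k)$ denote the Stirling numbers of the second kind, and put
$$T_n(x)=\sum_{k=0}^nS(n,k)x^k,\qquad f(n)=T_n(-1).$$
The $T_n$ are the Touchard (or Bell) polynomials. We have $f(2)=0$, and Wilf conjectured that $f(n)\ne0$ for $n>2$.

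For $n\geq1$, the polynomial $T_n(x)/x$ is monic, with positive coefficients and constant term $1$. Its only possible rational root is therefore $-1$, the root of $T_2(x)/x$. So Wilf's conjecture is the first case of each of two questions:

1. Can two Touchard polynomials share a nonzero root?
2. Can $T_n(x)/x$ have a factor of small degree?

### Previous results

Yang [15] showed that $f$ has $O(N^{2/3})$ zeros up to $N$. Murty and Sumner [11], and then De Wannemacker, Laffey and Osburn [8], confined the zeros to certain residue classes. The best known result is due to An [3] and Alexander [1], with later proofs in [2] and [6]:

> There is at most one $n>2$ with $f(n)=0$.

Campbell [4] recently proved that $f$ takes each value only finitely often, answering a question of Subbarao and Verma [14]. He also remarks, without details, that a uniform bound can be obtained.

De Wannemacker, Laffey and Osburn [8, §4.1] proposed a strengthening of Wilf's conjecture: the matching polynomial
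$$M_n(X)=(-1)^nT_n(-X^2)/X^2$$
should be irreducible for all $n\ge4$. They verified this for $n\le500$. I know of no previous general result on either question for roots other than $-1$.

For Legendre polynomials, Question 1 is a conjecture of Stieltjes from 1890. Kadets and Mangoubi [10] bound the number of Legendre polynomials sharing a given root, and Deng [7] has announced a proof of that conjecture.

### New results

**Theorem 1.** *For every $a\in\mathbb C\setminus\{0,-1\}$ there is at most one $n$ with $T_n(a)=0$. Consequently,
$$\gcd(T_m,T_n)=x\qquad(1\le m<n),$$
with at most one exceptional pair. Such a pair must be $(2,n)$, where $n$ is a counterexample to Wilf's conjecture.*

The $n$th derivative of $\exp(-e^z)$ is $T_n(-e^z)\exp(-e^z)$. So Theorem 1 says that the Taylor series of $\exp(-e^z)$ about any point outside $2\pi i\mathbb Z$ has at most one vanishing coefficient. Wilf's conjecture is the same statement at the origin.

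**Theorem 2.** *For every $d\ge1$, there are at most $(3d+1)2^d$ integers $n$ for which $T_n(x)/x$ has a factor of degree $d$ in $\mathbb Q[x]$.*

Thus the least degree of an irreducible factor of $T_n(x)/x$, and hence of $M_n$, tends to infinity. Each number field contains only finitely many roots of Touchard polynomials. For fixed $\varepsilon>0$ and all but $O(N^{\varepsilon}\log N)$ integers $n\le N$, every nonzero root of $T_n$ has degree greater than $\varepsilon\log_2N$.

We add two shorter results.

**Theorem 3.** *Let $n\ge4$. Then $M_n$ is irreducible over $\mathbb Q$ if and only if $T_n(x)/x$ is. Both are irreducible if $p=2n-1$ is prime and $(\mathbb Z/p\mathbb Z)^\times$ is generated by $2$ and $-1$.*

There are infinitely many such primes under the generalized Riemann hypothesis [9], and unconditionally according to the preprint [12]. Our proofs use neither result.

**Theorem 4.** *The sequence $f$ takes each integer value at most four times.*

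Since $f(0)=f(3)=f(4)=1$, the best possible bound is three or four.

### Method

We follow Skolem's idea of treating $n$ as a $p$-adic variable, as do [4] and [10]. The interpolation by Newton series is in the spirit of Poonen [13].

The new ingredient is a $2$-adic Riccati equation. It replaces the equation $T_n(x)=0$ by the vanishing of a logarithmic phase function. For Theorem 1, a shared root forces a certain ratio to be rational, and we compute that ratio modulo $4$. For Theorem 2, we follow each root as an analytic function of $n$ and compute its even derivatives modulo $2$. The resulting formula shows that a product of such roots cannot be constant. But the roots of a rational factor have product $\pm1$.

## 2. Preliminaries

Let $W$ be the ring of integers of the completed maximal unramified extension of $\mathbb Q_2$. Write $v$ for its valuation, with $v(2)=1$. A bar denotes reduction to $\mathbb F=W/2W=\overline{\mathbb F}_2$. The $2$-adic logarithm is a homomorphism $W^\times\to2W$.

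If $\omega(j)$ is the binary digit sum of $j\geq1$, then
$$v(4^j/j!)=j+\omega(j)\ge j+1.\tag{1}$$

We use **Strassmann's theorem** [5, Chapter 4]: a nonzero series $\sum a_jt^j$ over $W$ with $a_j\to0$ has at most $N$ zeros in $W$, where $N$ is the largest index at which $v(a_j)$ is minimal.

### Reduction modulo 2

Put $\vartheta=x\,d/dx$. Then $\vartheta^ne^x=T_n(x)e^x$, so $T_{n+1}=xT_n+\vartheta T_n$. Applying $\vartheta^n$ to $\vartheta(\vartheta-1)e^x=x^2e^x$ gives
$$T_{n+2}=T_{n+1}+x^2\sum_{j=0}^n2^j\binom njT_{n-j}.\tag{2}$$

The next lemma restates the classical parity pattern of the Stirling numbers.

**Lemma 5.** *For $n\ge1$, the roots of $T_n(x)/x$ in $\mathbb F$ are the $n-1$ distinct elements $(\zeta+\zeta^{-1})^{-1}$ with $\zeta^{2n-1}=1$ and $\zeta\ne1$. Hence $T_n(x)/x$ splits over $W$, and its roots are units that are pairwise incongruent modulo $2$.*

*Proof.* Put $R_n(b)=b^nT_n(1/b)$. Then $R_1=1$, $R_2=b+1$, and $R_{n+2}\equiv bR_{n+1}+R_n\pmod2$ by (2). By induction,
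$$R_n(z+z^{-1})\equiv\sum_{|j|<n}z^j\pmod2.$$
This gives the first assertion. Hensel's lemma gives the second. ∎

### Hurwitz series

A *Hurwitz series*, in one or two variables, is a formal power series over $W[1/2]$ whose partial derivatives of all orders $\ge0$ at the origin lie in $W$. The Hurwitz series form a $2$-adically complete ring, stable under differentiation. Congruences between Hurwitz series are always taken in this ring. We need the following elementary facts.

* A Hurwitz series $h$ is a unit exactly when $h(0)$ is. In that case $\log h=\log h(0)+\log(h/h(0))$ is Hurwitz. Substituting Hurwitz series without constant term into a Hurwitz series gives a Hurwitz series. These facts follow by repeated differentiation.

* A Hurwitz series whose first partial derivatives vanish modulo $2$ is constant modulo $2$. In particular,
$$h^2\equiv h(0)^2\pmod2.\tag{3}$$

* By (1), any variable may be given a value in $4W$. This is compatible with ring operations, logarithms and substitution. In one variable, $h(z)\equiv h(0)\pmod4$ for $z\in4W$.

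* If $h$ is a one-variable Hurwitz series and $h'$ is a unit, then $h$ is injective on $4W$. This follows from Taylor's formula, since $4^{j-1}/j!\in2W$ for $j\ge2$.

Finally, put
$$\ell(z)=\tfrac12\log(1+2z)=\sum_{j\ge1}\frac{(-2)^{j-1}}{j}z^j.$$
Its coefficients lie in $\mathbb Z_2$ and tend to zero, and $\log(1+2h)=2\ell(h)$ for every Hurwitz series $h$. From the coefficients and from $\ell'(z)=1/(1+2z)$ we get
$$\ell(z)\equiv z+z^2\pmod2,\qquad \ell(z+2w)\equiv\ell(z)+2w\pmod4.\tag{4}$$

Let $\mathcal R$ be the ring of Hurwitz series in the variable $y$. The symbol $\Delta$ denotes the forward difference of a sequence.

**Lemma 6.** *Let $(h_t)_{t\ge0}$ be a sequence in $\mathcal R$ with $\Delta^kh_0\in4^k\mathcal R$ for all $k$. Then there is a Hurwitz series $h(s,y)$ with $h(4t,y)=h_t(y)$ for all integers $t\ge0$. Moreover, every Hurwitz series in $s,y$ is determined by these specializations.*

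*Proof.* The coefficients of $\lambda(z)=\frac14\log(1+4z)$ lie in $\mathbb Z_2$ and tend to zero. The same holds for each power $\lambda^j=\sum_k\lambda_{jk}z^k$. Define
$$h(s,y)=\sum_j\frac{s^j}{j!}\sum_k\lambda_{jk}\,4^{-k}\Delta^kh_0.$$
The inner sums converge in $\mathcal R$, so $h$ is Hurwitz. The identity $\exp(4t\lambda(z))=(1+4z)^t$ gives $\sum_j\lambda_{jk}(4t)^j/j!=4^k\binom tk$. Hence
$$h(4t,y)=\sum_k\binom tk\Delta^kh_0=h_t.$$
For the last assertion, apply Strassmann's theorem to the coefficient of each $y^j/j!$. ∎

## 3. The phase function

Fix $a\in W^\times$, and put
$$A=a^2e^y\in\mathcal R,\qquad B=\bar a^{-2}\in\mathbb F,\qquad c=B+B^2\in\mathbb F.$$
From now on, a prime denotes differentiation with respect to $y$.

**Lemma 7.** *The equation
$$2\rho'=A+\rho-\rho^2\tag{5}$$
has two solutions $\rho_0^\pm\in\mathcal R^\times$ with $\rho_0^+\rho_0^-=A$. The residues $\theta_\pm$ of their constant terms satisfy
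$$\theta_++\theta_-=1,\qquad\theta_+\theta_-=1/B,\qquad\rho_0^\pm\equiv A+\theta_\pm^2\pmod2.\tag{6}$$*

*Proof.* Choose $\theta\in W$ with $\theta^2+\theta\equiv a^2\pmod2$. By (3), the map $\rho\mapsto\rho^2+2\rho'-A$ preserves the coset $A+\theta^2+2\mathcal R$. It is a contraction there, because the sum of any two elements of the coset is divisible by $2$.

Let $\rho_0^+$ be its fixed point. It solves (5), and it is a unit because its constant term is congruent to $\theta$. Direct substitution shows that $\rho_0^-=A/\rho_0^+$ also solves (5). Its constant term is congruent to $\theta+1$. The last part of (6) follows from (3) and (5). ∎

Over $\mathbb C$, with $A=x^2$, the analogous solutions are $x\tanh x$ and $x\coth x$.

For each sign, define
$$\delta_n=\frac{\rho_n'}{\rho_n^2},\qquad \rho_{n+1}=\rho_n+\frac{2\rho_n'}{\rho_n}=\rho_n(1+2\delta_n),\qquad \Pi_n=\prod_{j<n}\rho_j.\tag{7}$$
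Every $\rho_n$ is a unit congruent to $\rho_0$ modulo $2$, and
$$\rho_n=\rho_0+2\Pi_n'/\Pi_n.\tag{8}$$
By (6), we have $\rho_n'\equiv\rho_n''\equiv A\pmod2$. Therefore
$$\delta_n^\pm(0)\equiv\theta_\mp/\theta_\pm,\qquad\delta_n^+(0)+\delta_n^-(0)\equiv B\pmod2.\tag{9}$$

The *phase function* is
$$H_n=-L_0+2\sum_{j<n}L_j\in\mathcal R,\qquad\text{where }L_j=\log(\rho_j^+/\rho_j^-).$$

**Lemma 8.** *Let $x\in W$ satisfy $x\equiv a\pmod2$, and put $y_0=\log(x^2/a^2)\in4W$. At $y=y_0$ we have
$$x\Pi_n^++\rho_0^+\Pi_n^-=(x+\rho_0^+)\,T_n(x).\tag{10}$$
If $T_n(x)=0$, then $H_n(y_0)=0$. Moreover, $H_n'=\rho_n^+-\rho_n^-$, which is a unit of $\mathcal R$.*

*Proof.* Write $T_n(x)=U_n(x^2)+xV_n(x^2)$. Substitute $A$ into the polynomials $U_n,V_n$ and regard the results as elements of $\mathcal R$. The recurrence $T_{n+1}=xT_n+\vartheta T_n$ becomes
$$U_{n+1}=AV_n+2U_n',\qquad V_{n+1}=U_n+V_n+2V_n'.$$
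By (8), $\Pi_{n+1}=\rho_0\Pi_n+2\Pi_n'$. Induction using (5) now gives
$$\Pi_n^\pm=U_n+\rho_0^\pm V_n.$$
Since $\rho_0^+\rho_0^-=A$ and $A(y_0)=x^2$, formula (10) follows.

If $T_n(x)=0$, then (10) gives $(\Pi_n^+/\Pi_n^-)^2=\rho_0^+/\rho_0^-$ at $y_0$. Taking logarithms gives $H_n(y_0)=0$.

Finally, (5) gives $L_0'=2(\rho_0^+)'/\rho_0^+-1=\rho_0^--\rho_0^+$. Together with (8), this yields $H_n'=\rho_n^+-\rho_n^-$. Its constant term reduces to $\theta_++\theta_-=1$. ∎

**Lemma 9.** *Let $h_n$ be $\rho_n^+$, $\rho_n^-$ or $H_n$. Then for all $n,k\ge0$,
$$\Delta^kh_n\in2^k\mathcal R,\qquad\Delta_2^kh_n\in4^k\mathcal R,$$
where $\Delta_2h_n=h_{n+2}-h_n$.*

*Proof.* Let $\mathcal S_K$ be the set of sequences in $\mathcal R$ with $\Delta^kh_n\in2^k\mathcal R$ for all $n$ and all $k\le K$. By the Leibniz rule for differences, $\mathcal S_K$ is a ring. It is $2$-adically closed and stable under shifts and under $d/dy$. Also, $h\in\mathcal S_{K+1}$ if and only if $\Delta h\in2\mathcal S_K$.

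If $h\in\mathcal S_K$ is a sequence of units, then $1/h\in\mathcal S_K$. This follows by induction on $K$ from $\Delta(1/h_n)=-\Delta h_n/(h_nh_{n+1})$.

Since $\Delta\rho=2\rho'/\rho$, induction on $K$ shows that $\rho^\pm$ lies in $\mathcal S=\bigcap_K\mathcal S_K$. Hence $\delta^\pm\in\mathcal S$. The identities
$$\Delta L=2\bigl(\ell(\delta^+)-\ell(\delta^-)\bigr),\qquad\Delta H=2L\tag{11}$$
then give $L,H\in\mathcal S$. Finally, $\Delta\mathcal S\subset2\mathcal S$ and $\Delta_2=\Delta(\Delta+2)$, so $\Delta_2\mathcal S\subset4\mathcal S$. ∎

From (7) and (11) we also obtain
$$\tfrac14\Delta_2\rho_n=\frac{\rho_n'}{\rho_n}+\bigl(\ell(\delta_n)\bigr)',\qquad \tfrac14\Delta_2H_n=L_n+\ell(\delta_n^+)-\ell(\delta_n^-).\tag{12}$$
Since $L_n(0)\in2W$, formulas (4) and (9) give
$$\tfrac14\Delta_2H_n(0)\equiv c\pmod2.\tag{13}$$

## 4. Proof of Theorem 1

Suppose that $T_m$ and $T_n$, with $m<n$, have a common complex root other than $0$ and $-1$. Its minimal polynomial has degree at least two and divides both $T_m/x$ and $T_n/x$. In particular, $m\geq3$.

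By Lemma 5, this minimal polynomial has a root $a\in W^\times$ with $\bar a\ne1$. Apply Section 3 to this $a$. Then $B\notin\mathbb F_2$, so $c\ne0$. By Lemma 8,
$$H_m(0)=H_n(0)=0.$$

**Case 1: $n-m=2t$ is even.** Newton's formula gives
$$0=H_n(0)-H_m(0)=\sum_{k\ge1}\binom tk\Delta_2^kH_m(0).$$
By (13), the term $k=1$ has valuation exactly $v(t)+2$. By Lemma 9, each term with $k\ge2$ has valuation at least $v(t)-v(k)+2k$, which is larger. This is a contradiction.

**Case 2: $n-m$ is odd.** Put $e_k=2^{-k}\Delta^kH_0(0)\in W$. We first show that
$$\bar e_2=B+B^2,\qquad\bar e_3=B.\tag{14}$$
The first formula follows from (4), (9) and (11). For the second, (4) and (11) give
$$e_3\equiv\tfrac12\Delta\delta_0^+(0)+\tfrac12\Delta\delta_0^-(0)\pmod2.$$
Since $\delta_j=-(1/\rho_j)'$,
$$\tfrac12\Delta\delta_0=\left(\frac{\rho_0'}{\rho_0^2\rho_1}\right)'\equiv\frac{\rho_0''}{\rho_0^3}+\frac{(\rho_0')^2}{\rho_0^4}\pmod2.$$
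At $y=0$ this reduces to $(\theta_\mp+\theta_\mp^2)/\theta_\pm^2=\theta_\mp/\theta_\pm$. Summing over the two signs proves (14).

We have $H_0=-L_0$ and $\Delta H_0=2L_0$. So for $j\ge2$, Newton's formula reads
$$H_j(0)=(2j-1)L_0(0)+4\binom j2\beta_j,\qquad \beta_j=\sum_{k\ge2}\frac{2^{k-1}}{k(k-1)}\binom{j-2}{k-2}e_k.$$
The factor $2^{k-1}/(k(k-1))$ equals $1,\frac23,\frac23$ for $k=2,3,4$. It lies in $4\mathbb Z_2$ for $k\ge5$. Hence
$$\beta_j\equiv e_2+2je_3+2\binom{j-2}2e_4\pmod4.\tag{15}$$
In particular, $\beta_j$ is a unit.

Eliminating $L_0(0)$ from $H_m(0)=H_n(0)=0$ gives
$$\frac{\binom n2}{2n-1}\,\beta_n=\frac{\binom m2}{2m-1}\,\beta_m.$$
Thus the unit $\beta_n/\beta_m$ is rational, and $\binom n2$ and $\binom m2$ have the same parity. Since $\binom{j-2}2=\binom j2-2j+3$, the terms involving $e_4$ in (15) agree modulo $4$ for $j=m$ and $j=n$. As $n-m$ is odd, we obtain
$$\beta_n/\beta_m\equiv1+2e_3/e_2\pmod4.$$

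The left side lies in $\mathbb Z_2^\times$. Hence $\bar e_3/\bar e_2=1/(1+B)$ lies in $\mathbb F_2$. This contradicts $B\notin\mathbb F_2$.

This proves the first assertion of Theorem 1. The second follows from An's theorem, since $0$ is a simple root of every $T_n$ with $n\geq1$. ∎

## 5. A root as an analytic function of the index

**Proposition 10.** *Let $a\in W^\times$ be a root of $T_m$, and put $B=\bar a^{-2}$ and $c=B+B^2$. There is a Hurwitz series $Y(s)$ with $Y(0)=0$ and the following properties.*

1. *If $t\geq0$ is an integer and $x\in W$ is a root of $T_{m+2t}$ with $x\equiv a\pmod2$, then $\log(x^2/a^2)=Y(4t)$.*
2. *For every $j\ge1$,*
$$Y^{(2j+2)}(0)\equiv(1+B)\,c^{2j+1}\pmod2.$$

*Proof.* **Step 1: construction of $Y$.** By Lemmas 6 and 9, there are Hurwitz series $r_\pm(s,y)$ and $H(s,y)$ with
$$r_\pm(4t,y)=\rho^\pm_{m+2t}(y),\qquad H(4t,y)=H_{m+2t}(y).$$
By Lemma 8 and the uniqueness in Lemma 6, we have $H(0,0)=0$, and $H_y=r_+-r_-$ is a unit. Here and below, the subscripts $s$ and $y$ denote partial derivatives.

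The formal implicit function theorem gives a series $Y$ with $Y(0)=0$ and $H(s,Y(s))=0$. Repeated differentiation of
$$\frac{dY}{ds}=-\frac{H_s}{H_y}(s,Y)$$
shows that $Y$ is Hurwitz. Thus $Y(4t)\in4W$ is a zero of $H_{m+2t}$. It is the only zero in $4W$, because $H_{m+2t}'$ is a unit. Property 1 now follows from Lemma 8.

**Step 2: differential equations modulo 2.** Put $u_\pm=r_\pm'$. We omit the sign in formulas that hold for both signs.

By Taylor's formula, every Hurwitz series $h(s,y)$ satisfies
$$\tfrac14\bigl(h(s+4,y)-h(s,y)\bigr)\equiv h_s\pmod2.$$
By Lemma 6, the identities (12) extend to the interpolating series, and so they determine $r_s$ and $H_s$ modulo $2$.

*For the rest of the proof, all equations are taken modulo $2$.* By (3), squares are constant. In particular,
$$r^2=\theta^2,\qquad 1/r=r/\theta^2,\qquad u^2=\theta_+^2\theta_-^2.$$
The identities (12) therefore become
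$$\theta^2r_s=ru+u',\qquad H_s=B^2+\sum_\pm\left(\log r_\pm+\frac{u_\pm}{\theta_\pm^2}\right).\tag{16}$$

We claim that $u'=u$. Put $w=u'+u$. Differentiate the first equation of (16) once and twice in $y$, and add the results. This gives
$$\theta^2w_s=uw+rw'+w''.$$
By (6), $w(0,y)=0$. The equation is linear and homogeneous in $w$, so by induction all $s$-derivatives of $w$ vanish at $s=0$. Hence $w=0$, as claimed.

It follows that
$$\theta^2r_s=u(r+1),\qquad\theta^2u_s=u(u+r+1).\tag{17}$$
So $u_\pm+r_\pm$ has $y$-derivative $0$, $s$-derivative $\theta_\mp^2$, and constant term $\theta_\pm^2$. That is,
$$u_\pm+r_\pm=\theta_\pm^2+\theta_\mp^2s.\tag{18}$$

Define the constants
$$q_\pm=\theta_\mp^2/\theta_\pm^2,\qquad\kappa_\pm=q_\pm+q_\pm^2=\theta_\mp^2/\theta_\pm^4.$$
By (6), they satisfy
$$q_++q_-=B^2,\qquad\kappa_++\kappa_-=c^2,\qquad\kappa_+\kappa_-=B^2.\tag{19}$$
Equations (17) and (18) give
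$$u_s=q(1+s)u,\qquad H_y=1+s+u_++u_-,\qquad H_{yy}=u_++u_-.\tag{20}$$
Differentiating the second equation of (16) and using (17) gives
$$H_{ss}=\sum_\pm\frac{u_\pm(\theta_\pm^2+1+u_\pm)}{\theta_\pm^4}=B^2+\kappa_+u_++\kappa_-u_-.\tag{21}$$

**Step 3: restriction to the curve.** Substitute $y=Y(s)$ in all the series above. Write $\dot Y=dY/ds$, and put
$$D=\frac{d^2}{ds^2},\qquad Z=DY,\qquad E=H_y,\qquad P=B^2+\kappa_-u_++\kappa_+u_-.$$
We have $E(0)=1$. By (13), $\dot Y(0)=c$. Since $u_\pm(0)=1/B$, we also have
$$P(0)=B^2+c^2/B=B+B^2+B^3.$$
By (3), it follows that
$$E^2=1,\qquad\dot Y^2=c^2,\qquad P^2=B^2(1+c^2).\tag{22}$$

Differentiating $H(s,Y(s))=0$ twice gives $H_{ss}+c^2H_{yy}+EZ=0$. By (19)–(21), this says
$$EZ=P,\qquad\text{or equivalently}\qquad Z=EP.\tag{23}$$
Along the curve, $du/ds=u\bigl(\dot Y+q(1+s)\bigr)$. Differentiating again gives
$$Du_\pm=u_\pm(c^2+q_\pm^2+Z+q_\pm)=u_\pm(Z+\kappa_\mp).$$

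In characteristic two, $D$ is a derivation, and $Ds=0$. We may therefore also work modulo the ideal generated by $s$. This does not affect constant terms. Now $u_++u_-=E+1$, and (19) gives $\kappa_\pm^2=c^2\kappa_\pm+B^2$. Hence
$$\begin{aligned}
DE&=Z(E+1)+P+B^2=Z+B^2,\\
DP&=(Z+c^2)(P+B^2)+B^2(E+1).
\end{aligned}$$
Using (22) and (23), we find
$$\begin{aligned}
DZ&=P\,DE+E\,DP\\
&=(P^2E+B^2P)+(P^2+B^2P)+(c^2Z+c^2B^2E)+(B^2+B^2E)\\
&=c^2(Z+B^2).
\end{aligned}$$
Consequently $D^jZ=c^{2j}(Z+B^2)$ for all $j\ge1$. The constant term of $Z+B^2$ is $B+B^3=(1+B)c$. This proves property 2. ∎

## 6. Proof of Theorem 2

For $d=1$ the assertion follows from An's theorem, so let $d\ge2$.

A monic factor of $T_n(x)/x$ in $\mathbb Q[x]$ has integer coefficients and constant term $\pm1$. If it has degree $d$, there are at most $2^{d-1}$ possibilities for its reduction modulo $2$. Fix this reduction, and fix the parity of $n$. It suffices to show that at most $3d+1$ values of $n$ occur.

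Let $m$ be the least value that occurs. Let $a_1,\dots,a_d\in W^\times$ be the roots of the corresponding factor of $T_m/x$. Let $Y_i,B_i,c_i$ be attached to $a_i$ by Proposition 10, and put
$$\Phi(s)=Y_1(s)+\dots+Y_d(s).$$

Suppose that $n=m+2t$ occurs. The roots $x_1,\dots,x_d$ of its factor can be numbered so that $x_i\equiv a_i\pmod2$. Since $\prod x_i^2=\prod a_i^2=1$, Proposition 10 gives
$$\Phi(4t)=0.$$

We now bound the number of zeros of $\Phi(4t)$. For $j\ge1$, Proposition 10 gives
$$\Phi^{(2j+2)}(0)\equiv\sum_{\gamma}w_\gamma\,\gamma^{2j+1}\pmod2,\qquad w_\gamma=\sum_{i:\,c_i=\gamma}(1+B_i),\tag{24}$$
where $\gamma$ runs over the distinct nonzero values among the $c_i$.

By Lemma 5, the $B_i$ are distinct and nonzero. Since $d\geq2$, some $B_i$ differs from $1$, so the sum over $\gamma$ is not empty. Each $\gamma$ comes either from a single $B_i\ne1$ or from a pair $B_i,B_i+1$. In the first case $w_\gamma=1+B_i$, and in the second $w_\gamma=1$. So every $w_\gamma$ is nonzero.

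The elements $\gamma^2$ are distinct and nonzero, and there are at most $d$ of them. By the Vandermonde determinant, (24) is nonzero for some $j$ with $1\le j\le d$. Put $k=2j+2$. Then $\Phi^{(k)}(0)$ is a unit, and
$$\omega(k)=\omega(j+1)\le\log_2(d+2)\le d.$$

By (1), the coefficient of $t^k$ in $\Phi(4t)$ has valuation $k+\omega(k)\le3d+2$. For $l\ge3d+2$, the coefficient of $t^l$ has valuation at least $3d+3$. By Strassmann's theorem, $\Phi(4t)$ has at most $3d+1$ zeros. ∎

## 7. Proof of Theorem 3

Suppose that $p=2n-1$ is prime and that $2$ and $-1$ generate $(\mathbb Z/p\mathbb Z)^\times$. Then Frobenius permutes the roots in Lemma 5 transitively. So $T_n/x$ is irreducible modulo $2$, and hence over $\mathbb Q$.

It remains to prove the equivalence. If $M_n$ is irreducible, then clearly so is $T_n/x$. Conversely, suppose that $T_n/x$ is irreducible. It suffices to find a root $a\in W$ for which $-a$ is not a square in $W$, since $\sqrt{-a}$ then has degree $2n-2$ over $\mathbb Q$.

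Choose a root with $\bar a^3\ne1$. For $n\ge5$ this is possible because there are at least four distinct residues. For $n=4$ it is possible because $T_4/x\equiv x^3+x+1\pmod2$.

Apply Section 3 and evaluate everything at $y=0$. Put $G=-a/\rho_0^+$ and $g_j=\rho_j^+/\rho_j^-$. Then $g_0=G^{-2}$. By (7) and (9), $g_{j+1}\equiv g_j(1+2a^{-2})\pmod4$. By (10), $G\prod_{j<n}g_j=1$. Hence
$$G^{2n-1}\equiv1+2\binom n2a^{-2}\pmod4.$$
Write $G=\xi^2(1+2\gamma)$, where $\xi$ is a root of unity of odd order and $\gamma\in W$. The last congruence gives $\gamma\equiv\binom n2a^{-2}\pmod2$.

Equations (5) and (6) give $\rho_0^++a^2/\rho_0^+\equiv1\pmod4$. With $w=\xi+\xi^{-1}$, this becomes
$$1\equiv-a(G+G^{-1})\equiv-a(w^2-2)(1+2\gamma)\pmod4.$$
Therefore
$$-aw^2\equiv1+2(a+\gamma)\pmod4.$$
A square in $W$ that is congruent to $1$ modulo $2$ is congruent to $1$ modulo $4$. So if $-a$ were a square, then $a\equiv\gamma$, and hence $a^3\equiv\binom n2\pmod2$. This is impossible, because $\bar a^3\ne0,1$. ∎

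## 8. The point $-1$

### Proof of Theorem 4

Let $\Delta_h$ denote the forward difference with step $h$. An [3, Lemma 4] proved that $2^k$ divides $\Delta_6^kf(n)$ for all $n,k$. Since $\Delta_{12}=\Delta_6(\Delta_6+2)$, it follows that $4^k$ divides $\Delta_{12}^kf(n)$.

As in [4], for $0\le r<12$ the series
$$F_r(t)=\sum_{k\ge0}\binom tk\Delta_{12}^kf(r)=\sum_{j\ge0}a_{r,j}t^j$$
converges on $\mathbb Z_2$ and interpolates $f(r+12t)$. By (1), $v(a_{r,j})$ is at least $2,3,5,7$ for $j\ge1,2,3,5$ respectively.

The values $f(0),\dots,f(23)$, which are listed in [4], give the following table.

| $r$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $f(r)\bmod8$ | 1 | 7 | 0 | 1 | 1 | 6 | 7 | 7 | 2 | 3 | 5 | 4 |
| $v(f(r+12)-f(r))$ | 2 | 2 | 5 | 2 | 2 | 8 | 2 | 2 | 3 | 2 | 2 | 3 |

Recurrence (2) then gives
$$f(24),\dots,f(29)\equiv169,\ 39,\ 96,\ 9,\ 105,\ 126\pmod{256}.$$
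Since $f(14)\equiv96$ and $f(17)\equiv f(5)=-2\pmod{256}$, we get
$$v(\Delta_{12}^2f(2))=5,\qquad v(\Delta_{12}^2f(5))=7.\tag{25}$$

Let $b$ be odd. Each $F_r$ is constant modulo $4$, so the equation $f(n)=b$ restricts $n$ to four classes $r$ modulo $12$. In each of them $v(a_{r,1})=2$. By Strassmann's theorem, each class contains at most one solution.

Let $b$ be even. Then $r\in\{2,5,8,11\}$. These four functions $F_r$ are constant modulo $8$, with distinct values, so $b$ determines $r$. Some coefficient $a_{r,j}$ with $j\geq1$ has valuation at most $6$. For $r\ne5$ this follows from the table. For $r=5$ it follows from (25), because
$$\Delta_{12}^2f(5)=\sum_{j\ge1}(2^j-2)a_{5,j}.$$
Since $v(a_{r,j})\ge7$ for $j\ge5$, Strassmann's theorem allows at most four solutions. ∎

### The remaining case of Wilf's conjecture

The table and (25) give $F_2(t)/16\equiv t+t^2\pmod2$. By Hensel's lemma, $F_2$ has exactly two zeros in $\mathbb Z_2$: the zero $t=0$ and an odd zero $t_0$. This recovers An's theorem. Wilf's conjecture is the assertion that $t_0$ is not a positive integer, and we have not proved it.

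No congruence to a fixed modulus can exclude this case: *for every $M\geq1$ there is an $n\equiv14\pmod{24}$ with $M\mid f(n)$.*

To see this, write $M=2^hM'$ with $M'$ odd. For an odd prime $p$, the sequence $f$ modulo $p^e$ has period $2p^{2e-2}(p^p-1)/(p-1)$ by [8, Proposition 3.1]. Hence $f$ modulo $M'$ has a period $2Q$ with $Q$ odd. Choose a positive integer $t$ with $t\equiv t_0\pmod{2^{h+1}}$ and $Q\mid t$. Then $n=2+12t$ has the required property.
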